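\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{On the Minimum Consistent Subset Problem:\\ A Simpler Subexponential Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ colored points in the plane, a subset of them is \emph{consistent} if every point has the color of its nearest neighbor in the subset. Finding a smallest consistent subset is NP-hard. Biniaz, Cabello, Carmi, De~Carufel, Maheshwari, Mehrabi and Smid (2018) showed that one can be found in $n^{O(\sqrt k)}$ time, where $k$ is its size, by recursively guessing closed curves that split the Voronoi diagram of the solution.

We give a simpler proof of their theorem. Our algorithm sorts the input by angle around each point, and then computes shortest paths in a graph whose nodes are described by $O(\sqrt k)$ points and $O(\sqrt k)$ intervals of the sorted lists. It handles no curves, regions or Voronoi vertices, and it needs no general position. The analysis uses Euler's formula and the Lipton--Tarjan vertex separator theorem.
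\end{abstract}

\section{Introduction}

A nearest neighbor classifier is cheaper to store and to query when its training set is small. Hart~\cite{Hart} therefore proposed to keep only a part of the training set that still classifies all of it correctly. Formally, consider a set $P$ of $n\geqslant 2$ points in the plane, colored with any number of colors. A nonempty set $S\subseteq P$ is \emph{consistent} if, for each $p\in P$, every point of $S$ nearest to $p$ has the color of $p$.\footnote{Other ways of treating ties, such as asking only that one nearest point have the right color, are covered in Remark~1.} In other words, in the Voronoi diagram of $S$, the closed cell of each $s\in S$ contains no point of $P$ whose color differs from that of $s$. We want a consistent subset of minimum size, and we denote this size by $k$.

The problem is NP-hard, as shown by Wilfong~\cite{Wilfong} for three colors and by Khodamoradi et al.~\cite{Khodamoradi} for two. Biniaz et al.~\cite[Theorem~1]{Biniaz} solved it in $n^{O(\sqrt k)}$ time. They also gave polynomial-time algorithms for several special cases, which we do not revisit. Chitnis~\cite{Chitnis} later proved that no $f(k)\,n^{o(\sqrt k)}$-time algorithm exists unless the Exponential Time Hypothesis fails. For recent work on the problem in graph metrics, see Ganian et al.~\cite{Ganian}.

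The proof in~\cite{Biniaz}, the only one we know of, follows the method of Hwang et al.~\cite{Hwang} and of Marx and Pilipczuk~\cite{MarxPilipczuk}; Cohen-Addad et al.~\cite{CohenAddad} applied the same method to $k$-median. The input is first perturbed and augmented, so that the Voronoi diagram of a solution becomes a 2-connected 3-regular plane graph. Such a graph has a short balanced separating curve. The algorithm enumerates the candidates for this curve and recurses on both sides. Its subproblems live on polygonal domains with holes, and their solutions must agree with the Voronoi vertices guessed on the boundary in order to be combined.

In this paper we prove the same theorem without dividing the plane into subproblems. Our algorithm chooses points one at a time and keeps a list of the misclassifications that they might still cause. It deletes an entry only when a chosen point rules it out, so the consistency of the output is immediate. What remains is to show that, for an optimal solution, the list can be kept in a compact form. The Voronoi diagram and planarity enter only there, and ordinary vertex separators suffice. The algorithm uses $n^{O(\sqrt k)}$ space, and we have not tried to optimize the constant in the exponent.

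Three ingredients come from earlier work. Wilfong~\cite{Wilfong} used the angular order around a point to solve the case of one red point among blue ones; we use this order around all points at once. Klein and Marx~\cite{KleinMarx} restricted a dynamic program for Subset TSP to unions of $O(\sqrt k)$ intervals of a precomputed order. Finally, the idea of applying a separator theorem to the Voronoi diagram of the unknown solution is the one behind~\cite{Biniaz,Hwang,MarxPilipczuk}.

\section{A Subexponential Algorithm}

Trying all subsets in order of size takes $n^{O(k)}$ time. In this section we lower the exponent to $O(\sqrt k)$ by remembering only a few of the chosen points at any moment.

A \emph{conflict} is an ordered pair $(s,p)$ of points of $P$ with different colors. Let $C_s$ be the set of conflicts whose first entry is $s$. A point $t$ \emph{resolves} $(s,p)$ if $|pt|<|ps|$. Thus a nonempty set $S$ is consistent exactly when every conflict in $\bigcup_{s\in S}C_s$ is resolved by a point of $S$.

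A \emph{state} is a pair $(X,U)$, where $X$ is a subset of $P$ and $U$ is a set of conflicts. Think of $X$ as the chosen points that we still remember, and of $U$ as the conflicts that we have yet to resolve. From $(X,U)$ we allow two kinds of moves.
\begin{itemize}
\item \emph{Insert} a point $s\in P$, at cost $1$: go to $(X\cup\{s\},\,U\cup C_s)$.
\item \emph{Discard}, at cost $0$: go to any $(X',U')$ with $X'\subseteq X$ and $U'\subseteq U$ such that every conflict in $U\setminus U'$ is resolved by a point of $X$.
\end{itemize}
A \emph{run} is a sequence of moves, the first of which is an insertion, that leads from $(\emptyset,\emptyset)$ back to $(\emptyset,\emptyset)$.

\begin{lemma}\label{sound}
The points inserted during a run form a consistent subset.
\end{lemma}
\begin{proof}
If $s$ is inserted, then every conflict in $C_s$ enters $U$. Each of them leaves $U$ later, and at that moment it is resolved by a point of $X$. All points of $X$ have been inserted.
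\end{proof}

To limit the number of states, write all conflicts in one list $L$. The sets $C_s$ appear one after another. Within $C_s$, the conflicts $(s,p)$ are sorted by the direction of the vector $p-s$, taken in $[0,2\pi)$, with equal directions in any order. An \emph{interval} is a possibly empty set of consecutive entries of $L$. We say that a state $(X,U)$ has \emph{width at most $w$} if $|X|\leqslant w$ and $U$ is a union of at most $w$ intervals.

The next lemma shows that states of small width are enough. It uses the following known fact, which we prove in Section~\ref{ordering} as Lemma~\ref{order}: the $m$ vertices of a planar graph of maximum degree at most four can be ordered so that at most $62\sqrt m$ edges leave any prefix.

\begin{lemma}\label{complete}
If $P$ has a consistent subset $S$ of size $k$, then there is a run of cost $k$ in which every state has width at most $110\sqrt k$.
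\end{lemma}
\begin{proof}
Take a triangle $\Delta$ with $P$ in its interior, and clip the Voronoi diagram of $S$ to $\Delta$. The closed cell $V_s$ of a point $s\in S$ is then a convex polygon with $s$ in its interior. We say that $s$ \emph{owns} the sides of $V_s$. A side either lies on the boundary of $\Delta$ and has one owner, or it has two owners and lies on their bisector. The sides form a plane graph with $k+1$ faces, $m$ edges and $v$ vertices, say. The three vertices of $\Delta$ have degree at least two and all others have degree at least three, so $2m\geqslant 3v-3$. Euler's formula gives $v\geqslant m-k+1$. Hence $m\leqslant 3k$.

\medskip\noindent\emph{Assigning conflicts to sides.}
For $s\in S$, assign each conflict $(s,p)$ to the side $e$ through which the ray from $s$ towards $p$ leaves $V_s$. If the ray leaves through a vertex, take the side that follows this vertex counterclockwise. Since $S$ is consistent, we have $p\notin V_s$, so the ray meets $e$ at a point $z$ strictly between $s$ and $p$. Then $z$ is interior to $\Delta$, and so $e$ has a second owner $t$. The segment $sp$ crosses the bisector of $s$ and $t$ at $z$, which gives $|pt|<|ps|$. Therefore
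\begin{equation}\label{owner}
\text{every conflict assigned to a side is resolved by an owner of that side.}
\end{equation}

\noindent\emph{Ordering the sides.}
A \emph{corner} of a cell is a pair of consecutive sides of that cell. For every corner of every cell, join the midpoints of its two sides by a segment. This inscribes a convex polygon in each cell. Together, these polygons form a plane graph of maximum degree at most four, with one vertex per side and one edge per corner. Let $e_1,\dots,e_m$ be the order of the sides that Lemma~\ref{order} gives for this graph.

\medskip\noindent\emph{The run.}
We make $m$ rounds. In round $i$, we first insert those owners of $e_i$ that have not been inserted before. Then, in one move, we discard the conflicts assigned to $e_i$ and the points for which $e_i$ is the last side they own. Just before this move all owners of $e_i$ are in $X$, so the move is allowed by~\eqref{owner}. Every point of $S$ is inserted once, and after round $m$ all points and conflicts have been discarded. This is a run of cost $k$.

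\medskip\noindent\emph{The width.}
Consider the state $(X,U)$ after round $i$. Call $e_1,\dots,e_i$ \emph{old} and the other sides \emph{new}, and call a corner \emph{mixed} if it has one side of each kind. By our choice of the order, there are at most $62\sqrt{3k}\leqslant 108\sqrt k$ mixed corners. The set $X$ consists of the points that own both an old and a new side. The set $U$ consists of the conflicts $(s,p)$ with $s\in X$ that are assigned to new sides.

Let $s\in X$, and let $b_s$ be the number of mixed corners of $V_s$. Then $b_s\geqslant 2$, and the new sides of $V_s$ form $b_s/2$ chains along its boundary. Seen from $s$, each chain covers an arc of directions. The conflicts of $C_s$ assigned to a chain therefore form one interval of $L$, or two if the arc wraps around direction $0$, which happens for at most one chain. So $U\cap C_s$ is a union of at most $b_s/2+1\leqslant b_s$ intervals. It follows that $(X,U)$ has width at most $\sum_{s\in X}b_s\leqslant 108\sqrt k$.

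Finally, a round has at most two insertions, and each adds one point to $X$ and one interval to $U$. Hence every state of the run has width at most $108\sqrt k+2\leqslant 110\sqrt k$.
\end{proof}

We can now state the algorithm. For $\kappa=1,2,\dots$, build the directed graph whose nodes are the states of width at most $w=\lfloor 110\sqrt\kappa\rfloor$ and whose arcs are the moves between them. Find a cheapest run in this graph, by computing for each $s\in P$ a shortest path from $(\{s\},C_s)$ to $(\emptyset,\emptyset)$. If there is a run of cost at most $\kappa$, output the points that it inserts and stop.

By Lemma~\ref{sound}, the output is a consistent subset of size at most $\kappa$, so the algorithm cannot stop while $\kappa<k$. By Lemma~\ref{complete}, it stops when $\kappa=k$. The output is therefore optimal.

\paragraph{Running Time Analysis:}
The list $L$ has fewer than $n^2$ entries, and so it has at most $n^4$ intervals. Hence there are at most $(n+1)^w n^{4w}$ states of width at most $w$, and we generate them by trying all choices of points and intervals. Whether a move leads from one given state to another can be tested in polynomial time. Thus building the graph and finding the shortest paths take $n^{O(w)}$ time. There are $k\leqslant n$ iterations, each with $w\leqslant 110\sqrt k$. This establishes the theorem of Biniaz et al.

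\begin{theorem}\label{main}
There is an algorithm that, given $n$ colored points in the plane, finds a consistent subset of minimum size $k$ in $n^{O(\sqrt k)}$ time. The value of $k$ need not be known in advance.
\end{theorem}

\noindent{\bf Remark 1.}
Theorem~\ref{main} does not depend on how ties are treated. Suppose that each $p\in P$ ranks the points of $P$ by their distance from $p$, breaking ties in any given order. Call $S$ consistent if, for every $p$, the first point $t(p)$ of $S$ in this ranking has the color of $p$. Putting the color of $p$ last among ties gives the definition used above. Putting it first gives the definition in which one nearest point of the right color suffices. Say that $t$ resolves $(s,p)$ if $p$ ranks $t$ before $s$. Lemma~\ref{sound} holds as before.

In the proof of Lemma~\ref{complete}, a conflict $(s,p)$ may now have $p$ on the side $e$ to which it is assigned. This conflict is resolved by $t(p)$, and $t(p)$ owns $e$ if $p$ is not an endpoint of $e$. So, for each $p\in P$ that is a vertex of the diagram, we make $t(p)$ an owner of all sides ending at $p$. This restores~\eqref{owner}, and each side has at most four owners. We define the run by the same rule.

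After a round, $X$ may now also contain points $s$ with $b_s=0$. Each of them contributes a single interval to $U$, namely $C_s$ or $\emptyset$. For such a point, all sides of $V_s$ are of one kind, and $s$ owns a side of the other kind that ends at a vertex $p$ with $t(p)=s$. Since $p$ is a vertex of $V_s$, both kinds of sides meet at $p$, and so there is a mixed corner at $p$. Distinct points $s$ give distinct vertices $p$, so there are at most $108\sqrt k$ such points. All states thus have width at most $216\sqrt k+4$, and the algorithm works with $220$ in place of $110$.

\section{Ordering a Planar Graph}\label{ordering}

It remains to prove the fact used in Lemma~\ref{complete}. This is the standard bound on the cutwidth of planar graphs of bounded degree; see, for example,~\cite{DjidjevVrto}.

\begin{lemma}\label{order}
The $m$ vertices of a planar graph of maximum degree at most four can be ordered so that, for every prefix of the order, at most $62\sqrt m$ edges have exactly one endpoint in the prefix.
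\end{lemma}
\begin{proof}
We use induction on $m$; the case $m=0$ is trivial. The theorem of Lipton and Tarjan~\cite{LiptonTarjan} states that the vertices of any $m$-vertex planar graph can be partitioned into sets $A$, $B$ and $Z$ such that $|A|,|B|\leqslant 2m/3$, $|Z|\leqslant\sqrt{8m}$, and no edge joins $A$ to $B$. List first $A$ and then $B$, each ordered by induction, and put $Z$ last. A prefix splits at most one of $A$ and $B$. An edge that leaves the prefix either lies within the split set or has an endpoint in $Z$. Hence the number of such edges is at most
\[
62\sqrt{2m/3}+4\sqrt{8m}\;\leqslant\;(50.63+11.32)\sqrt m\;\leqslant\;62\sqrt m.\qedhere
\]
\end{proof}

\end{document}
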